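# A complete asymptotic expansion and a power saving for soluble quadrics over the split quadric surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the soluble diagonal quadric surfaces parametrised by $y_0y_1=y_2y_3$, outside the natural thin set. Wilson found that this count has order $B^2\log\log B/\log B$, with relative error $(\log\log B)^{-1/2}$. We prove an asymptotic expansion to all orders, correct the leading constant, and identify the first two terms as a sum of contributions from the lines on the base. We also show that any uniform zero-free half-plane for quadratic $L$-functions gives a power saving. With the recently obtained half-plane $\Re s>7/8$, the error term is $O(B^{31/16+\varepsilon})$.

## 1. Introduction

Let $U\subset\mathbb P^3$ be the surface $y_0y_1=y_2y_3$, and let $H$ be the naive height. Let $N(B)$ be the number of $\mathbf y\in U(\mathbb Q)$ with $H(\mathbf y)\le B$ such that neither $-y_0y_2$ nor $-y_0y_3$ is a square, and
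$$y_0x_0^2+y_1x_1^2+y_2x_2^2+y_3x_3^2=0$$
has a rational point.

### Previous results

Browning, Lyczak and Sarapin [BLS] showed that the count without the non-square conditions has order $B^2$. They predicted the order $B^2/\log B$ for $N(B)$. The best previous result is due to Wilson [W1, Theorem 1.1], and rests on [W2] and the method of Friedlander and Iwaniec [FI]. It states that
$$N(B)=c_W\frac{B^2\log\log B}{\log B}+O\Big(\frac{B^2\sqrt{\log\log B}}{\log B}\Big).$$
Wilson leaves open the geometric meaning of the factor $\log\log B$.

Such a factor had been found by Loughran, Rome and Sofos [LRS] for two independent conditions on $\mathbb P^1\times\mathbb P^1$. The recent theorem of Mitankin, Schäfer, Schindler and Wilsch [MSSW] on toric bases also concerns independent conditions, and its convergence hypothesis excludes such factors.

### New results

Write $\mathbf y=(t_0t_2:t_1t_3:t_1t_2:t_0t_3)$. The non-square conditions force $t_0t_1t_2t_3\ne0$. With $a=-t_1/t_0$ and $b=-t_3/t_2$, the quadratic form is proportional to $x_0^2+abx_1^2-ax_2^2-bx_3^2$. This is the norm form of the quaternion algebra $(a,b)$. Putting $\mathcal Q=\mathbb Q^\times\setminus\mathbb Q^{\times2}$, we therefore have
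$$N(B)=\#\{a,b\in\mathcal Q:\ H(a)H(b)\le B,\ (a,b)\text{ splits}\}.$$

Let $D=D_a$ be the discriminant of $\mathbb Q(\sqrt a)$, let $\chi_D$ be its character, and let $\omega(D)$ be its number of distinct prime factors. For $a\in\mathcal Q$ put
$$w_D=\frac{3+\operatorname{sgn}D}{2^{\omega(D)}},\qquad \kappa_a=\frac{w_D}{\pi}\,\frac{L(1,\chi_D)}{L(2,\chi_D)}\prod_{p\mid D}\Big(1+\frac1p\Big).$$
In §2 we define an explicit function $F$, holomorphic in $|y|<1/2$.

**Theorem 1.** *There are constants $c_j,d_j$ such that, for every $J\ge1$, as $B\to\infty$,*
$$N(B)=B^2\sum_{j=1}^J\frac{c_j\log\log B+d_j}{(\log B)^j}+O_J\Big(\frac{B^2\log\log B}{(\log B)^{J+1}}\Big).\tag{1}$$
*We have $c_j=F^{(j-1)}(0)$. In particular,*
$$c_1=\frac{187}{6\pi^2}\,\mathfrak S,\qquad \mathfrak S=\prod_{p>2}\Big(1+\frac1p\Big)^{-2}\Big(1+\frac2p+\frac4{p^2}+\frac2{p^3}+\frac1{p^4}\Big).\tag{2}$$
*The constant $d_1$ is determined by*
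$$2\sum_{a\in\mathcal Q,\ H(a)\le X}\frac{\kappa_a}{H(a)^2}=c_1\log\log X+d_1+O\Big(\frac1{\log X}\Big).\tag{3}$$

This explains the factor $\log\log B$. We show in §4 that the line $\{a\}\times\mathbb P^1\subset U$ contributes asymptotically $\kappa_aH(a)^{-2}B^2/\log B$. So every such line already has the order predicted in [BLS]. By (3), the first two terms of (1) are the sum of these contributions over both rulings of $U$, up to height $B$. The sum of the constants diverges like $\log\log B$.

Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$ and of all the $L(s,\chi_D)$.

**Theorem 2.** *Suppose $\Theta<1$. There is a function $G$, holomorphic in $|y|<(1-\Theta)/2$, such that for every $0<\delta<(1-\Theta)/2$,*
$$N(B)=\int_0^\delta\Big(F(y)\log\frac1y+G(y)\Big)B^{2-y}\,dy+O_\delta(B^{2-\delta}).$$

The recent preprint [O] proves that no Dirichlet $L$-function, including $\zeta$, vanishes in $\Re s>7/8$. With this input, **Theorem 2 holds for every $\delta<1/16$**. Under GRH it holds for every $\delta<1/4$. We use [O] nowhere else, and Theorem 1 depends only on classical results.

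**The leading constant.** The arXiv version of [W1] gives
$$c_W=\frac{935}{36\pi^2}\mathfrak S+\frac{25}{36\pi^2}\mathfrak S',$$
where $\mathfrak S'<\mathfrak S$ is another Euler product. Thus $c_W<c_1$, and (2) corrects that value. Five of the six contributions to $c_W$ equal $c_1/6$. The sixth is affected by a superfluous sign $\delta_r$ in the Legendre symbol of [W1, Lemma 5.1(d)]. For example, that lemma declares $39x_0^2+x_1^2-3x_2^2-13x_3^2=0$ insoluble over $\mathbb Q_3$, although $(0,4,1,1)$ is a solution.

**Method.** We count on each line by genus theory and contour integration, following Landau and Bernays [B]. We then average over the lines. For this we approximate square roots of $L$-functions by Dirichlet polynomials, discarding a few characters by a zero-density estimate. This device is familiar from work on the distribution of $L(1,\chi)$, such as [GS]. The proof does not use [W1] or [W2].

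## 2. The main term

A *discriminant* means a fundamental discriminant or $1$. We write $s=\sigma+it$.

Every function $f$ on the primes is extended to $\mathbb Q_{>0}$ by
$$f(r)=\prod_{v_p(r)\text{ odd}}f(p).$$
For $\mathbf u=(u_1,u_2)$ with $\Re u_j<1/2$, put $\xi_j=p^{u_j-1}$ and
$$e_p=\frac{1-\xi_1^2\xi_2^2}{(1-\xi_1^2)(1-\xi_2^2)},\qquad o_p=\frac{(\xi_1+\xi_2)(1-\xi_1\xi_2)}{(1-\xi_1^2)(1-\xi_2^2)},\qquad \ell_p=(1-\xi_1)^{1/2}(1-\xi_2)^{1/2}.$$
Here $e_p$ and $o_p$ are the sums of $\xi_1^i\xi_2^j$ over $\min(i,j)=0$, with $i+j$ even and odd respectively. Hence, if the $f(p)$ are bounded and $\Re u_j<0$,
$$\sum_{\gcd(m,n)=1}f(m/n)\,m^{u_1-1}n^{u_2-1}=\prod_p\big(e_p+f(p)o_p\big).\tag{4}$$
We write $h_f(\mathbf u)$ for $\prod_p\ell_p(e_p+f(p)o_p)$ and for its analytic continuation.

The function $\varpi(u)=(-u\zeta(1-u))^{1/2}/(1-u)$, normalised by $\varpi(0)=1$, is holomorphic for $|u|\le1/2$. Define an operator by
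$$(\mathcal Ih)(y)=\frac1{\pi^2}\int_0^1h\big(\theta y,(1-\theta)y\big)\,\varpi(\theta y)\,\varpi\big((1-\theta)y\big)\frac{d\theta}{\sqrt{\theta(1-\theta)}}.$$
It takes holomorphic functions on a bidisc about $\mathbf 0$ of radius at most $1/2$ to holomorphic functions on the disc of the same radius. Also $(\mathcal Ih)(0)=h(\mathbf 0)/\pi$.

Put $\gamma_2=3/4$ and $\gamma_p=1$ for $p>2$. With primes denoting evaluation at $\mathbf u'$, define
$$\mathcal G(\mathbf u',\mathbf u)=6\prod_p\ell_p\ell_p'\Big(\gamma_pe_pe_p'+\tfrac12\big(e_po_p'+o_pe_p'+o_po_p'\big)\Big).\tag{5}$$
The linear terms cancel in each odd factor. So the product converges absolutely when all four variables have real part less than $1/2$.

Let $\Phi(x,y)$ be the result of applying $\mathcal I$ to $\mathcal G$ in $\mathbf u'$, with variable $x$, and in $\mathbf u$, with variable $y$. Then $\Phi$ is holomorphic for $|x|,|y|<1/2$, and $\Phi(x,y)=\Phi(y,x)$. We define
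$$F(y)=2(2-y)\Phi(y,y).$$

At $\mathbf u=\mathbf 0$, with $\xi=1/p$, we have
$$\ell_pe_p=\frac{1+\xi^2}{1+\xi},\qquad \ell_po_p=\frac{2\xi}{1+\xi}.\tag{6}$$
So at the origin the odd factors of (5) are those of $\mathfrak S$, and the factor at $2$ is $\frac49\big(\frac{75}{64}+\frac74\big)=\frac{187}{144}$. Thus
$$F(0)=\frac{24}{\pi^2}\cdot\frac{187}{144}\,\mathfrak S,$$
which is the value in (2).

## 3. Two analytic lemmas

We prove both theorems together. Let $P$ be a sufficiently large parameter and put $\mathcal L=\log P$. We work in one of two settings, and in both we put $T=P^\eta$.

**Setting I.** Fix $A\ge1$ and put $\eta=A\log\mathcal L/\mathcal L$, so that $T=\mathcal L^A$. Call a discriminant $D$ *good* if $L(s,\chi_D)\ne0$ for $\sigma\ge1-2\mathcal L^{-1/2}$ and $|t|\le2T$, and *bad* otherwise. The notation $f\lessapprox g$, or $f=\widetilde O(g)$, means $f\ll_A\mathcal L^Cg$. Here $C$ is an absolute constant, **independent of $A$**.

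**Setting II.** Suppose $\Theta<1$ and fix $0<\eta<1-\Theta$, so that $\eta<1/2$. Call every discriminant good. Now $f\lessapprox g$ means $f\ll_{\eta,\varepsilon}P^\varepsilon g$ for every $\varepsilon>0$.

**Lemma 3.**

(a) *Every $D$ with $|D|\le T^4$ is good, and $\sum_{D\text{ bad}}|D|^{-1/2}\ll1/T$.*

(b) *Let $D$ be good and $|D|\le P^2$. In the region $\sigma\ge1-\eta$, $|t|\le T+1$, the function $L(s,\chi_D)$ has no zeros and is $\lessapprox1$. For $D=1$ this is to be read for $(s-1)\zeta(s)/s$.*

*Proof.* (a) Only Setting I needs proof. The classical zero-free region and Siegel's theorem [MV, Chapter 11] give
$$L(s,\chi_D)\ne0\quad\text{for}\quad\sigma\ge1-c(\varepsilon)\big(|D|(|t|+2)\big)^{-\varepsilon}.$$
Taking $\varepsilon=1/(20A)$ proves the first assertion.

Let $n(\alpha,T,\chi)$ count the zeros of $L(s,\chi)$ with $\sigma\ge\alpha$ and $|t|\le T$. Montgomery's theorem [M, Theorem 12.2] states that, for $4/5\le\alpha\le1$,
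$$\sum_{q\le Q}\ \sum_{\chi\text{ primitive mod }q}n(\alpha,T,\chi)\ll(Q^2T)^{2(1-\alpha)/\alpha}(\log QT)^{14}.$$
Apply this with $\alpha=99/100$ and height $2T$. For $Q\ge T^4$ it shows that there are $O(Q^{1/4})$ bad $D$ with $|D|\le Q$. Dyadic summation gives the second assertion.

(b) Non-vanishing is immediate. For the bound we use Littlewood's argument. We have $|L(s,\chi_D)|\le P^{O(1)}$ for $\sigma\ge1/2$ and $|t|\le2T$.

In Setting I put $\Delta=\mathcal L^{-1/2}$. Take circles centred at $1+\Delta+it$ with radii
$$\Delta-1/\mathcal L,\qquad \Delta+\eta,\qquad 2\Delta,\qquad 3\Delta.$$
The largest disc is zero-free, so Borel–Carathéodory gives $\log L\ll\mathcal L$ on the third circle. The Euler product gives $\log L\ll\log\mathcal L$ on the first. By the three circles theorem, $\log L\ll\mathcal L^\vartheta\log\mathcal L$ in the second disc, where $\vartheta\ll\eta/\Delta$. For large $P$ we have $\mathcal L^\vartheta\le2$. Hence $|L|\le\mathcal L^C$ there, with $C$ absolute.

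In Setting II choose $\eta<\eta'<\eta''<1-\Theta$. Use the centre $2+it$ and the radii $\frac12$, $1+\eta$, $1+\eta'$, $1+\eta''$. The same argument gives $\log L\ll\mathcal L^\vartheta$ with a fixed $\vartheta<1$.

In both settings the bound is trivial to the right of the centre. ∎

**Lemma 4.** *Let $\mathcal D$ be a set of one or two good discriminants of absolute value at most $P^2$, and let $1\le k\le P^2$ be an integer. Suppose that, with absolute implied constants, $f(p)\ll1$ for all $p$ and*
$$f(p)=\tfrac12\sum_{D\in\mathcal D}\chi_D(p)+O(p^{\eta-1})\qquad(p\nmid k).$$
*Let $1\le X\le P$, and let $\Sigma$ be the sum of $f(r)$ over $r\in\mathbb Q_{>0}$ with $H(r)\le X$.*

(a) *If $1\notin\mathcal D$, then $\Sigma\lessapprox X^{2-2\eta}$.*

(b) *If $1\in\mathcal D$, then $h_f$ continues to $|u_1|,|u_2|\le\eta$, where it is $\lessapprox1$, and*
$$\Sigma=\int_0^\eta(\mathcal Ih_f)(x)X^{2-x}\,dx+\widetilde O(X^{2-\eta}).$$

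*Proof.* Write
$$\Lambda(s)=\prod_{D\in\mathcal D}L(s,\chi_D)^{1/2}=\sum_n\lambda(n)n^{-s},\qquad V(z)=\sum_{n\le z}\lambda(n).$$
Comparison with $\zeta^{1/2}\cdot\zeta^{1/2}$ gives $|\lambda(n)|\le1$. In case (a) put $V^*=0$. In case (b) write $\Lambda=\zeta^{1/2}\Lambda_1$ and put
$$V^*(z)=\frac1\pi\int_0^\eta\varpi(u)\Lambda_1(1-u)z^{1-u}\frac{du}{\sqrt u}.$$
We claim that
$$V(z)=V^*(z)+\widetilde O(z^{1-\eta})\qquad(0<z\le P).\tag{7}$$

For $z\le2$ both $V(z)$ and $V^*(z)$ are $\lessapprox z^{1-\eta}$. For $z>2$, apply Perron's formula on $\sigma=1+1/\mathcal L$, truncated at height $T$. The error is $O(1+z\mathcal L/T)$. Move the contour to $\sigma=1-\eta$, passing round the cut $[1-\eta,1]$ in case (b). The cut contributes $V^*(z)$. By Lemma 3(b), the horizontal sides contribute $\lessapprox z/T\le z^{1-\eta}$. The vertical side contributes
$$\lessapprox z^{1-\eta}\int_{-T}^T\frac{1+|t|^{-1/2}}{1+|t|}\,dt\lessapprox z^{1-\eta}.$$
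This proves (7).

Factor (4) as $\Lambda(1-u_1)\Lambda(1-u_2)R(\mathbf u)$, where $R=\sum g(m,n)m^{u_1-1}n^{u_2-1}$. The Euler factor of $R$ is a power series in $\xi_1,\xi_2$, uniformly bounded on $|\xi_j|\le0.9$. It begins
$$1+(f(p)-\lambda(p))(\xi_1+\xi_2).$$
At $|\xi_j|=p^{\eta-1}\le2^{-1/2}$, the absolute values of its other terms sum to $O(p^{2\eta-2})$. Also $\omega(k)\ll\mathcal L$, which gives $\sum_{p\mid k}p^{\eta-1}\ll\mathcal L^\eta\log\mathcal L$. Hence in both settings
$$\sum_{m,n}|g(m,n)|(mn)^{\eta-1}\ll\exp\big(O(\mathcal L^\eta\log\mathcal L)\big)\lessapprox1.\tag{8}$$

Now $\Sigma=\sum g(m,n)V(X/m)V(X/n)$, so (7) and (8) prove (a).

In case (b) we have $h_f=\Lambda_1(1-u_1)\Lambda_1(1-u_2)R$. This gives the continuation and the bound for $h_f$. Both $V(X/m)$ and $V^*(X/m)$ are $\lessapprox Xm^{\eta-1}$. So (7) and (8) allow us to replace $V$ by $V^*$, and we obtain
$$\Sigma=\frac1{\pi^2}\int_0^\eta\!\!\int_0^\eta h_f(\mathbf u)\varpi(u_1)\varpi(u_2)X^{2-u_1-u_2}\frac{du_1\,du_2}{\sqrt{u_1u_2}}+\widetilde O(X^{2-\eta}).$$
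The region $u_1+u_2>\eta$ is absorbed in the error. In the rest, substitute $\mathbf u=(\theta x,(1-\theta)x)$. ∎

## 4. Counting on one line

For $a\in\mathcal Q$, let $N_a(Y)$ count the $b\in\mathcal Q$ with $H(b)\le Y$ for which $(a,b)$ splits.

The discriminant $D=D_a$ satisfies $|D|\le4H(a)^2$. It has $2^{\omega(D)}$ ordered factorisations $D=D_1D_2$ into coprime discriminants. Call $a\in\mathcal Q$ *regular* if every such $D_1$ is good.

If $a=\pm m/n$, then $D_1\mid4mn$. The number of pairs $m,n\le X$ with $q\mid4mn$ is $\ll\tau(q)X^2/q\ll X^2q^{-1/2}$. So Lemma 3(a) gives
$$\#\{a\in\mathcal Q\text{ not regular}:H(a)\le X\}\ll X^2/T.\tag{9}$$

Put $\nu_D(p)=0$ if $\chi_D(p)=-1$, and $\nu_D(p)=1$ otherwise. Define
$$\phi_a=w_D\,\mathcal Ih_{\nu_D}.$$
The factorisation in the proof of Lemma 4 reads
$$h_{\nu_D}=L(1-u_1,\chi_D)^{1/2}L(1-u_2,\chi_D)^{1/2}R(\mathbf u).$$
So for every $a\in\mathcal Q$, the function $\phi_a$ is holomorphic near $0$ and does not depend on $P$. By (6), the Euler factor of $R(\mathbf 0)$ is $1-\chi_D(p)p^{-2}$ for $p\nmid D$ and $1+p^{-1}$ for $p\mid D$. Hence
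$$\phi_a(0)=\kappa_a.$$

**Proposition 5.** *Let $a$ be regular, with $H(a)\le\sqrt P$. Then $\phi_a(y)\lessapprox1$ for $|y|\le\eta$, and for $1\le Y\le P$,*
$$N_a(Y)=\int_0^\eta\phi_a(y)Y^{2-y}\,dy+\widetilde O(Y^{2-\eta}).$$

*Proof.* By the Hasse principle and Hilbert reciprocity, $(a,b)$ splits if and only if $(D,b)_p=1$ for every finite prime $p$. For $p\nmid D$ we have $(D,b)_p=\chi_D(p)^{v_p(b)}$. So the indicator function of splitting is
$$\nu_D(|b|)\prod_{p\mid D}\frac{1+(D,b)_p}2=\frac{\nu_D(|b|)}{2^{\omega(D)}}\sum_{D_1D_2=D}\psi_{D_1}(b),\qquad\psi_{D_1}(b)=\prod_{p\mid D_1}(D,b)_p.$$

If $p\mid D_1$ and $b$ is a $p$-adic unit, then $(D,b)_p=(D_1,b)_p$. Reciprocity for $(D_1,b)$ therefore gives
$$\psi_{D_1}(-1)=\operatorname{sgn}D_1,\qquad \psi_{D_1}(q)=\chi_{D_1}(q)\quad\text{for primes }q\nmid D.$$
Thus, for $r>0$, the number of $b\in\{r,-r\}$ for which $(a,b)$ splits is
$$2^{1-\omega(D)}\sum_{D_1D_2=D,\ D_1>0}f_{D_1}(r),\qquad f_{D_1}=\nu_D\psi_{D_1}.$$

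For primes $q\nmid D$ we have $f_{D_1}(q)=\frac12(\chi_{D_1}(q)+\chi_{D_2}(q))$. Apply Lemma 4 with $\mathcal D=\{D_1,D_2\}$ and $k=|D|$. The weights sum to at most $2$, so the total error is $\widetilde O(Y^{2-\eta})$.

Main terms arise from $D_1=1$, and also from $D_1=D$ when $D>0$. In both cases $f_{D_1}=\nu_D$, the second by reciprocity. Their total weight is $w_D$. Finally, removing the squares $b$ costs $O(Y)$. ∎

In Setting I, a fixed $a\in\mathcal Q$ is regular for large $P$. Taking $P=Y$ and $A$ large gives $N_a(Y)\sim\kappa_aY^2/\log Y$, as claimed in §1.

## 5. Averaging over the lines

Put $\rho=1/4$ in Setting I and $\rho=\eta$ in Setting II. Define
$$S(X,y)=\sum_{a\text{ regular},\ H(a)\le X}\phi_a(y),\qquad E(X,y)=S(X,y)-\int_0^\rho\Phi(x,y)X^{2-x}\,dx.$$

**Proposition 6.** *For $1\le X\le\sqrt P$ and complex $y$ with $|y|\le\eta$,*
$$E(X,y)\lessapprox X^{2-\eta}+X^{2-2\eta+2|y|}.$$

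*Proof.* Put $\mu=|y|$. We may assume $\mu\le\eta-1/\mathcal L$, since otherwise the trivial bound $E\lessapprox X^2$ suffices. The range $\eta\le x\le\rho$ contributes $O(X^{2-\eta})$. By the definition of $\mathcal I$, it is therefore enough to show that, for $|u_1|,|u_2|\le\mu$,
$$\sum_{\substack{a\text{ regular}\\H(a)\le X}}w_Dh_{\nu_D}(\mathbf u)=\int_0^\eta\big(\mathcal I\mathcal G(\cdot,\mathbf u)\big)(x)X^{2-x}\,dx+\widetilde O\big(X^{2-\eta}+X^{2-2\eta+2\mu}\big).\tag{10}$$
We shall repeatedly use $T\ge X^{2\eta}$.

*Step 1: isolating the character.* Put
$$m_p=e_p+\frac{o_p}2,\qquad\beta_p=\frac{o_p}{2m_p}=\frac{\xi_1+\xi_2}{2+\xi_1+\xi_2(1+2\xi_1)},\qquad\alpha_p=\frac{1+\beta_p}2.$$
The denominator does not vanish for $|\xi_j|<1$, because $|2+\xi_1|>|1+2\xi_1|$. Thus
$$\beta_p=\tfrac12(\xi_1+\xi_2)+O(p^{2\mu-2}).$$
The factor $e_p+\nu_D(p)o_p$ equals $m_p(1+\chi_D(p)\beta_p)$ if $p\nmid D$, and $2m_p\alpha_p$ if $p\mid D$.

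Let $\beta(n)=\prod_{p\mid n}\beta_p$ for odd squarefree $n$, and $\beta(n)=0$ for all other $n$. Put
$$Z_D(z)=\sum_n\beta(n)\chi_D(n)n^{-z}.$$
This equals $\prod_jL(1-u_j+z,\chi_D)^{1/2}$ times an Euler product whose factors are $1+O(p^{2\eta-2})$ for $\Re z\ge\mu-\eta$. So for regular $a$, Lemma 3(b) shows that $Z_D$ continues to the region $\Re z\ge\mu-\eta$, $|\Im z|\le T$, and is $\lessapprox1$ there.

Comparing Euler products for $\Re u_j<0$ and continuing analytically, we find
$$w_Dh_{\nu_D}(\mathbf u)=M\,W(a)\,Z_D(0).\tag{11}$$
Here $M=\prod_p\ell_pm_p\ll1$, and
$$W(a)=(3+\operatorname{sgn}a)\,W_2(a)\prod_{\substack{p>2\\v_p(a)\text{ odd}}}\alpha_p,\qquad W_2(a)=\begin{cases}\alpha_2&\text{if }2\mid D_a,\\1+\chi_{D_a}(2)\beta_2&\text{if }2\nmid D_a.\end{cases}$$
These formulas define $W(a)$ for all $a\in\mathbb Q^\times$. Since $\alpha_p\to1/2$ uniformly, we have $W(a)\ll1$.

*Step 2: truncation.* Put $c=\mu+1/\mathcal L$. Then $\sum_n|\beta(n)|n^{-c}\lessapprox1$, and so
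$$\sum_{n\le X^2}|\beta(n)|\lessapprox X^{2\mu}.\tag{12}$$
We have
$$\sum_{n\le X^2}\beta(n)\chi_D(n)\Big(1-\frac n{X^2}\Big)=\frac1{2\pi i}\int_{(c)}Z_D(z)\frac{X^{2z}\,dz}{z(z+1)}.$$
Truncate at height $T$ and move the contour to $\Re z=\mu-\eta$. The tails and horizontal sides contribute $\lessapprox X^{2\mu}/T$. Hence, for regular $a$, the sum equals
$$Z_D(0)+\widetilde O(X^{2\mu-2\eta}).$$

Insert this approximation in (11) and sum over regular $a$. Then restore the squares and the non-regular $a$. By (9) and (12), this costs $\lessapprox(X+X^2/T)X^{2\mu}$. So the left side of (10) is
$$M\sum_{n\le X^2}\beta(n)\Big(1-\frac n{X^2}\Big)\Sigma_n+\widetilde O(X^{2-2\eta+2\mu}),\qquad\Sigma_n=\sum_{\substack{a\in\mathbb Q^\times\\H(a)\le X}}W(a)\chi_{D_a}(n).$$

*Step 3: the terms $n>1$.* Let $n$ be odd and squarefree. For $a=\pm r$ with $r>0$,
$$\chi_{D_a}(n)=\Big(\frac{\pm1}n\Big)\prod_{v_p(r)\text{ odd}}\Big(\frac pn\Big).$$
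The function $W_2$ factors through $\mathbb Q_2^\times/\mathbb Q_2^{\times2}$. Expand it in the eight characters $\psi$ of this group. Each is specified by the sign $\psi(2)$ and by its restriction $\chi_d$ to the units, where $d\in\{1,-4,8,-8\}$.

This writes $\Sigma_n$ as a linear combination, with bounded coefficients, of boundedly many sums of the type in Lemma 4. In these sums $f(2)=\pm1$ and
$$f(p)=\alpha_p\chi_{dn^*}(p)\quad(p>2),\qquad n^*=(-1)^{(n-1)/2}n.$$
So we take $\mathcal D=\{dn^*\}$ and $k=2$.

If $n>1$ and all four $dn^*$ are good, Lemma 4(a) gives $\Sigma_n\lessapprox X^{2-2\eta}$. By (12), these $n$ contribute $\widetilde O(X^{2-2\eta+2\mu})$.

Other $n>1$ occur only in Setting I. For them we use $\Sigma_n\ll X^2$ and $\beta(n)\ll n^{-1/2}$. By Lemma 3(a), they contribute $O(X^2/T)$.

*Step 4: the term $n=1$.* Removing the weight $1-X^{-2}$ costs $O(1)$. By Lemma 4, main terms come only from the two characters $\psi(a)=(\pm1)^{v_2(a)}$.

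The sum of their Fourier coefficients is the mean of $W_2$ on the four classes of even valuation, which is $(1+\alpha_2)/2$. Their difference is the mean on the classes of odd valuation, which is $\alpha_2$. The two signs of $a$ give the factor $4+2=6$. Hence
$$\Sigma_1=\int_0^\eta(\mathcal Ih)(x)X^{2-x}\,dx+\widetilde O(X^{2-\eta}),$$
where
$$h(\mathbf u')=6\,\ell_2'\Big(\frac{1+\alpha_2}2e_2'+\alpha_2o_2'\Big)\prod_{p>2}\ell_p'\big(e_p'+\alpha_po_p'\big).$$
Finally,
$$m_p\alpha_p=\tfrac12(e_p+o_p),\qquad m_2\frac{1+\alpha_2}2=\tfrac34e_2+\tfrac12o_2.$$
So $Mh(\mathbf u')=\mathcal G(\mathbf u',\mathbf u)$, which proves (10). ∎

## 6. The hyperbola

Define
$$G_0(y)=F(y)\log(\rho-y)+2(2-y)\int_0^\rho\frac{\Phi(x,y)-\Phi(y,y)}{x-y}\,dx,$$
$$K_P(y)=2(2-y)\int_1^{\sqrt P}E(X,y)X^{y-3}\,dX.$$
The function $G_0$ is holomorphic in $|y|<\rho$ and independent of $P$. The function $K_P$ is holomorphic in $|y|<\eta$. By Proposition 6,
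$$E(X,y)\lessapprox X^{2-\eta},\qquad K_P(y)\lessapprox1\qquad(|y|\le\eta/2).\tag{13}$$

**Proposition 7.** *For $3\le B\le P$,*
$$N(B)=\int_0^{\eta/2}\Big(F(y)\log\frac1y+G_0(y)+K_P(y)\Big)B^{2-y}\,dy+\widetilde O(B^{2-\eta/2}).$$

*Proof.* By the symmetry between $a$ and $b$,
$$N(B)=\sum_{a\in\mathcal Q,\ H(a)\le\sqrt B}\Big(2N_a\big(B/H(a)\big)-N_a(\sqrt B)\Big).$$
By (9) and the bound $N_a(Y)\ll Y^2$, the non-regular $a$ contribute $\lessapprox B^2/T$. Apply Proposition 5 to the others. Since $B/H(a)\ge\sqrt B$, the errors total $\widetilde O(B^{2-\eta/2})$. Partial summation then gives
$$N(B)=\int_0^\eta\Big(B^{1-y/2}S(\sqrt B,y)+2(2-y)B^{2-y}\int_1^{\sqrt B}S(X,y)X^{y-3}\,dX\Big)dy+\widetilde O(B^{2-\eta/2}).$$
We split $S$ into $E$ and the integral of $\Phi$.

*The contribution of $E$.* For $0\le y\le\eta$, Proposition 6 gives
$$B^{1-y/2}E(\sqrt B,y)\lessapprox B^{2-\eta/2}+B^{2-\eta+y/2}\ll B^{2-\eta/2}.$$
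For $\eta/2\le y\le\eta$, it gives
$$B^{2-y}\int_1^{\sqrt B}E(X,y)X^{y-3}\,dX\lessapprox B^{2-y}\big(1+B^{3y/2-\eta}\big)\ll B^{2-\eta/2}.$$
For $0\le y\le\eta/2$, extend the inner integral to $\sqrt P$. By (13), this costs $\lessapprox B^{2-y}B^{(y-\eta)/2}\le B^{2-\eta/2}$. So $E$ contributes
$$\int_0^{\eta/2}K_P(y)B^{2-y}\,dy+\widetilde O(B^{2-\eta/2}).$$

*The contribution of $\Phi$.* This is $B^2\int_0^\eta\int_0^\rho\Phi(x,y)k(x,y)\,dx\,dy$, where
$$k(x,y)=B^{-(x+y)/2}+2(2-y)\frac{B^{-y}-B^{-(x+y)/2}}{x-y}.$$
Since $k(x,y)\ll B^{-y/2}\log B$, we may extend the range of $y$ to $[0,\rho]$. As $\Phi$ is symmetric, we may then replace $k$ by
$$\frac{k(x,y)+k(y,x)}2=\frac{(2-y)B^{-y}-(2-x)B^{-x}}{x-y}.$$

Remove the strip $|x-y|<\varepsilon$. By symmetry, the two terms of the numerator then contribute equally. The integral of $1/(x-y)$ over the remaining $x\in[0,\rho]$ is bounded by $|\log y|+|\log(\rho-y)|$. So letting $\varepsilon\to0$ gives, by dominated convergence,
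$$\int_0^\rho2(2-y)B^{2-y}\ \mathrm{p.v.}\!\int_0^\rho\frac{\Phi(x,y)}{x-y}\,dx\,dy=\int_0^\rho\Big(F(y)\log\frac1y+G_0(y)\Big)B^{2-y}\,dy.$$
The range $y>\eta/2$ contributes $O(B^{2-\eta/2})$. ∎

## 7. Proofs of the theorems

### Proof of Theorem 1

Fix $J$ and work in Setting I. We must remove the dependence of $K_P$ on $P$.

For large $i$ put $P_i=\exp(2^i)$, and write $\eta_i,T_i,E_i,K_i$ for the corresponding objects. Then $\eta_i$ is decreasing and $T_i=2^{iA}$. The exponents hidden in $\lessapprox$ are absolute. We may therefore choose $A=A(J)$ so large that each quantity below which is $\lessapprox T_i^{-1/8}$ is $O_J(2^{-i(2J+1)})$.

We first compare $K_{i+1}$ and $K_i$ on $|y|\le\eta_{i+1}/2$.

- For $X\le\sqrt{P_i}$, the difference $E_{i+1}-E_i$ involves only those $a\in\mathcal Q$ that are regular at exactly one of the two scales. By (9) and Proposition 5, it is $\lessapprox X^2/T_i$. So this range contributes $\lessapprox P_i^{\eta_i/4}/T_i=T_i^{-3/4}$.
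- By (13), the range $\sqrt{P_i}<X\le\sqrt{P_{i+1}}$ contributes $\lessapprox P_i^{-\eta_{i+1}/4}=T_{i+1}^{-1/8}$.

Thus $K_{i+1}-K_i\ll_J2^{-i(2J+1)}$ on this disc. Since $\eta_{i+1}/4\ge2^{-i}$ for large $i$, Cauchy's estimates give
$$K_{i+1}^{(j)}(y)-K_i^{(j)}(y)\ll_J2^{-i(J+1)}\qquad(0\le j\le J,\ |y|\le\eta_{i+1}/4).$$
By telescoping, $K_i^{(J)}\ll_J1$ on $|y|\le\eta_i/4$, uniformly in $i$. Moreover there are constants $k_j$ with $K_i^{(j)}(0)=k_j+O_J(2^{-i(J+1)})$. Taylor's theorem now gives
$$K_i(y)=\sum_{j<J}\frac{k_j}{j!}y^j+O_J\big(y^J+2^{-i(J+1)}\big)\qquad(0\le y\le\eta_i/4).\tag{14}$$

Given a large $B$, choose $i$ with $P_{i-1}<B\le P_i$. Then $\log B\asymp2^i$ and $B^{-\eta_i/4}\le T_i^{-1/8}$. In Proposition 7, the error term and the range $y>\eta_i/4$ are therefore $O_J(B^2(\log B)^{-J-1})$.

On the remaining range insert (14) and the Taylor expansions of $F$ and $G_0$. Extend the integrals of the resulting monomials to infinity, which costs $O_J(B^{2-\eta_i/4})$. We have
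$$\int_0^\infty\frac{y^{j-1}B^{-y}}{(j-1)!}\,dy=\frac1{(\log B)^j},\qquad\int_0^\infty\frac{y^{j-1}B^{-y}}{(j-1)!}\log\frac1y\,dy=\frac{\log\log B-\Gamma'(j)/\Gamma(j)}{(\log B)^j}.\tag{15}$$
The Taylor remainders contribute $O_J(B^2\log\log B/(\log B)^{J+1})$. This proves (1) with
$$c_j=F^{(j-1)}(0),\qquad d_j=G_0^{(j-1)}(0)+k_{j-1}-c_j\frac{\Gamma'(j)}{\Gamma(j)}.$$
By uniqueness of asymptotic expansions, these constants do not depend on $J$ or $A$. Formula (2) was computed in §2.

It remains to prove (3). Choose $i$ with $\sqrt{P_{i-1}}<X\le\sqrt{P_i}$, so that $X^{-\eta_i}\le T_i^{-1/4}$. Since $\kappa_a\ll\log|D_a|$, the non-regular $a$ contribute $\lessapprox1/T_i$ to (3), by (9). Since $\kappa_a=\phi_a(0)$, the regular $a$ contribute
$$\frac{2S(X,0)}{X^2}+4\int_1^X\frac{S(z,0)}{z^3}\,dz.$$
By (13) and (14), this equals
$$k_0+4\int_0^\rho\Phi(x,0)\frac{1-X^{-x}}x\,dx+O\Big(\frac1{\log X}\Big).$$
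Now $4\Phi(0,0)=c_1$, and
$$\int_0^\rho\frac{1-X^{-x}}x\,dx=\log(\rho\log X)-\Gamma'(1)+O(X^{-\rho}).$$
The quotient $(\Phi(x,0)-\Phi(0,0))/x$ is bounded, so its integral against $X^{-x}$ is $O(1/\log X)$. The total is therefore
$$c_1\log\log X+G_0(0)+k_0-c_1\Gamma'(1)+O(1/\log X),$$
which is (3). ∎

### Proof of Theorem 2

Work in Setting II with $2\delta<\eta<1-\Theta$. Every $a\in\mathcal Q$ is regular, so $E$ does not depend on $P$. Taking $P\asymp X^2$ in (13) gives
$$E(X,y)\ll_{\eta,\varepsilon}X^{2-\eta+\varepsilon}\qquad(X\ge1,\ |y|\le\eta/2).$$
Hence $K_P$ converges uniformly on $|y|\le\eta/2$ to a function $K$, holomorphic in the interior. For $0\le y\le\eta/2$ we have
$$K(y)-K_P(y)\ll P^{(y-\eta)/2+\varepsilon}.$$

Put $G=G_0+K$. Proposition 7 with $P=B$ gives
$$N(B)=\int_0^{\eta/2}\Big(F(y)\log\frac1y+G(y)\Big)B^{2-y}\,dy+O_{\eta,\varepsilon}(B^{2-\eta/2+\varepsilon}).$$
For small $\varepsilon$, both the error term and the range $y>\delta$ are $O(B^{2-\delta})$.

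Finally, expanding this formula by (15) and comparing with (1) gives
$$G^{(j-1)}(0)=d_j+c_j\,\Gamma'(j)/\Gamma(j)\qquad(j\ge1).$$
So $G$ does not depend on $\eta$, and it is holomorphic in the whole disc $|y|<(1-\Theta)/2$. ∎
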